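\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=33mm,bottom=27mm,left=20mm,right=20mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem*{claim}{Claim}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Feven}{\mathcal{F}_r^{\mathrm{even}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\ex}{ex}

\title{Large subgraphs without short cycles: simpler proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Foucaud, Krivelevich and Perarnau proved two lower bounds for subgraphs of prescribed girth in a given graph, one for the number of edges and one for the minimum degree of a spanning subgraph. We give short proofs of both. The first follows from one expectation. The second follows from one application of the symmetric Local Lemma and one of Hall's theorem, and no longer needs any relation between the minimum and the maximum degree of the host graph. As a supplement, we show that a variant of the second argument removes the logarithmic loss, extending a theorem of Perarnau and Reed to irregular graphs.
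\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs in this paper are finite and simple. Given a graph $G$ and a family $\F$, write $\ex(G,\F)$ for the maximum number of edges in a subgraph of $G$ that is $\F$--free, meaning that it contains no member of $\F$. When $G$ is complete or complete bipartite, this is a classical Tur\'an number. Foucaud, Krivelevich and Perarnau~\cite{fkp} showed that, for families of short cycles, these classical numbers govern other host graphs as well, up to a logarithmic factor. Our purpose is to give simpler proofs of their two main theorems.

\medskip
\noindent\textbf{Key definitions.} Fix $r\ge2$, and let
$\F_r=\{C_3,C_4,\dots,C_{2r+1}\}$ and $\Feven=\{C_4,C_6,\dots,C_{2r}\}$.
Thus $H$ is $\F_r$--free exactly when its girth $g(H)$ is at least $2r+2$. Let $f(m,r)$ be the minimum of $\ex(G,\Feven)$ over all graphs $G$ with $m$ edges. Let $h(\delta,\Delta,\F)$ be the largest $k$ such that every graph of minimum degree $\delta$ and maximum degree $\Delta$ has a spanning $\F$--free subgraph of minimum degree at least $k$. Logarithms are natural.

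\medskip
\noindent\textbf{Many edges.} Put
$$
z(m,r)=\min_{1\le k\le m}\ex\bigl(K_{k,\lceil m/k\rceil},\Feven\bigr)\;.
$$
Each of these host graphs has at least $m$ edges, so $f(m,r)\le z(m,r)$. The first result is Theorem~2 of~\cite{fkp}, with an explicit constant.

\begin{theorem}\label{thm:edges}
For all $r\ge2$ and $m\ge1$,
$$
f(m,r)\ge\frac{z(m,r)}{4\log m+5}\;.
$$
\end{theorem}

In~\cite{fkp} the minimum is written over the divisors $k$ of $m$, but the proof there uses an arbitrary $k$ and suppresses the rounding of $m/k$. The statement has to be read in this way. Indeed, for prime $m$ the minimum over divisors equals $m$, whereas $f(m,r)=O(m^{3/4})$ by~\cite{kst}. We round up, which gives the stronger of the two possible statements.

\medskip
\noindent\textbf{Large minimum degree.} The second and harder result is Theorem~4 of~\cite{fkp}. It is proved there for large $\Delta$ and under the hypothesis $\ex(K_\Delta,\F_r)\delta\ge\alpha\Delta^2\log^4\Delta$, with $\alpha$ a large constant. We need neither assumption.

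\begin{theorem}\label{thm:deg}
Let $r\ge2$, and let $G$ have minimum degree $\delta\ge1$ and maximum degree $\Delta\ge3$. Then $G$ has a spanning subgraph $H$ with $g(H)\ge2r+2$ and
$$
\delta(H)\ge\frac{\ex(K_\Delta,\F_r)\,\delta}{164\,\Delta^2\log\Delta}\;.
$$
Hence the same lower bound holds for $h(\delta,\Delta,\F_r)$ and for $h(\delta,\Delta,\Feven)$.
\end{theorem}

\noindent\textbf{Earlier proofs.} Our starting point is that of~\cite{fkp}: color $G$ at random by the vertices of a dense graph $J$ of large girth, keep only edges that are mapped to edges of $J$, and make sure that no color is repeated in a neighborhood.

The original proof of Theorem~\ref{thm:edges} separates high degrees from low degrees, uses a different construction in each of two cases, and partitions the high degrees dyadically. We use only a simplified form of its first construction, applied to the $k$ vertices of highest degree on one side of a cut.

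The original proof of Theorem~\ref{thm:deg} has two random rounds. The first uses the weighted Local Lemma, with two types of events, to obtain a frugal coloring in the sense of Hind, Molloy and Reed~\cite{hmr}. The second removes repeated colors by means of random edge labels, Azuma's inequality and the Local Lemma again. The idea added here is to \emph{orient} $J$, and to let each vertex pick one neighbor from each of several disjoint blocks of colors, all of them out-neighbors of its own color. The only possible conflict is then that two vertices of the same color pick the same neighbor, and avoiding this is a bipartite matching problem. Hall's theorem thus replaces the whole second round. The first round reduces to one event per vertex, which involves only binomial variables.

\medskip
\noindent\textbf{The logarithmic factor.} Conlon, Fox and Sudakov~\cite{cfs} removed the logarithm from Theorem~\ref{thm:edges} for $r=2$, by a short deletion argument for complete bipartite graphs. Perarnau and Reed~\cite{pr} removed it from Theorem~\ref{thm:deg} for regular graphs of large degree. They use an iterated coloring procedure and the inequalities of Talagrand and McDiarmid, and they suggest that the result should extend to irregular graphs. The matching formulation gives such an extension without iteration.

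\begin{theorem}\label{thm:nolog}
In the setting of Theorem~\ref{thm:deg}, put $D=\ex(K_\Delta,\F_r)\delta/\Delta^2$. If $D\ge10^5\log\Delta$, then $H$ can be chosen with $\delta(H)\ge D/8000$.
\end{theorem}

\noindent\textbf{Outline.} Section~\ref{sec:tools} collects the tools. Theorems~\ref{thm:edges} and~\ref{thm:deg} are proved in Sections~\ref{sec:edges} and~\ref{sec:deg}. Section~\ref{sec:nolog}, on which those proofs do not depend, contains the proof of Theorem~\ref{thm:nolog}. Section~\ref{sec:conc} lists some remarks.

\section{Preliminaries}\label{sec:tools}

We write $N(v)$ and $d(v)$ for the neighborhood and the degree of a vertex of the host graph. An \emph{oriented graph} $J$ is a simple graph with a direction on each edge, so the out-neighborhood $N^+(c)$ and the in-neighborhood $N^-(c)$ of a vertex $c$ are disjoint. Its girth is that of the underlying graph. We call the vertices of $J$ \emph{colors}.

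\subsection{Locally injective colorings}

A map $\chi:V(H)\to V(J)$ is a \emph{locally injective homomorphism} if it sends edges to edges and is injective on every neighborhood. The following fact underlies both~\cite{fkp} and~\cite{pr}.

\begin{observation}\label{obs:girth}
If there is a locally injective homomorphism from $H$ to $J$, then $g(H)\ge g(J)$.
\end{observation}

\begin{proof}
The image of a cycle of length $n$ is a subgraph of $J$ with at most $n$ edges and minimum degree at least $2$. It therefore contains a cycle of length at most $n$.
\end{proof}

\subsection{Standard tools}

\begin{lemma}[Chernoff bounds, see {\cite[Section 2.1]{jlr}}]\label{lem:chernoff}
Let $X$ be binomial or hypergeometric, and let $t>0$. If $\E X\ge2t$, then $\Pr(X\le t)\le e^{-t/4}$. If $\E X\le t/7$, then $\Pr(X\ge t)\le e^{-t}$.
\end{lemma}

\begin{lemma}[Symmetric Local Lemma, see {\cite[Chapter 5]{as}}]\label{lem:lll}
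Consider finitely many events, each of probability at most $p$ and each mutually independent of all but at most $d$ of the others. If $ep(d+1)\le1$, then with positive probability none of them occurs.
\end{lemma}

\begin{lemma}[Hall~\cite{hall}]\label{lem:hall}
A bipartite graph with parts $X$ and $Y$ has a matching covering $X$ if every $R\subseteq X$ has at least $|R|$ neighbors.
\end{lemma}

\section{Large girth and many edges}\label{sec:edges}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
Given a graph with $m$ edges, pass to a bipartite subgraph with at least $m/2$ edges and no isolated vertices. Let its parts be $\{a_1,\dots,a_n\}$ and $B$, where $d(a_1)\ge\dots\ge d(a_n)$ and $n\le m$. Put $L=1+\log m$. Since $\sum_{i\le n}d(a_i)\ge m/2$ and $\sum_{i\le n}1/i\le L$, some $k$ satisfies $d(a_k)\ge m/(2kL)$. Let $\ell=\lceil m/k\rceil\le2m/k$. Then
$$
d(a_i)\ge\frac{\ell}{4L}\qquad\text{for all }i\le k\;.
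$$

Let $J$ be an $\Feven$--free bipartite graph with parts $\{a_1,\dots,a_k\}$ and $[\ell]$ and with at least $z(m,r)$ edges. Being bipartite, it has girth at least $2r+2$. For $i\le k$, color $a_i$ by itself. Color the vertices of $B$ independently and uniformly from $[\ell]$. For each edge $a_ic$ of $J$, keep one edge from $a_i$ to a neighbor of color $c$, if there is such a neighbor.

The coloring is a locally injective homomorphism from the graph of kept edges to $J$, so this graph is $\Feven$--free by Observation~\ref{obs:girth}. An edge $a_ic$ of $J$ contributes a kept edge with probability
$$
1-\Bigl(1-\frac1\ell\Bigr)^{d(a_i)}\ge1-e^{-1/(4L)}\ge\frac1{4L+1}\;.
$$
Hence some coloring keeps at least $z(m,r)/(4L+1)$ edges.
\end{proof}

\section{Large girth and large minimum degree}\label{sec:deg}

From now on, $q=\ex(K_\Delta,\F_r)/(2\Delta)$. We first choose the graph of colors, and then record what its orientation is used for.

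\begin{observation}\label{obs:template}
There is an oriented graph $J$ on at most $\Delta$ vertices with $g(J)\ge2r+2$ and all out-degrees at least $\lfloor q\rfloor$.
\end{observation}

\begin{proof}
Take an $\F_r$--free graph with $\Delta$ vertices and $2q\Delta$ edges, and repeatedly delete vertices of degree less than $2q$. Fewer than $2q\Delta$ edges are lost, so a nonempty graph of minimum degree at least $2q$ remains. Join a temporary vertex to all vertices of odd degree, orient each component along an Euler tour, and remove the temporary vertex.
\end{proof}

\begin{lemma}\label{lem:pick}
Let $J$ be an oriented graph and let $\chi:V(G)\to V(J)$. Suppose that each vertex $v$ picks a set $U_v$ of $k$ neighbors so that
\begin{enumerate}
\item[(i)] the vertices of $U_v$ have distinct colors, all in $N^+(\chi(v))$, and
\item[(ii)] distinct vertices of the same color pick disjoint sets.
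\end{enumerate}
Then the edges $vu$ with $u\in U_v$ form a spanning subgraph $H$ with $\delta(H)\ge k$ and $g(H)\ge g(J)$.
\end{lemma}

\begin{proof}
The degree bound is clear. The vertices picked by $v$ have distinct colors in $N^+(\chi(v))$. The vertices that pick $v$ have colors in $N^-(\chi(v))$ by (i), and these colors are distinct by (ii). Since $N^+(\chi(v))$ and $N^-(\chi(v))$ are disjoint, Observation~\ref{obs:girth} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
Take $J$ from Observation~\ref{obs:template}, let $\ell\le\Delta$ be its order, and set
$$
s=\Bigl\lceil\frac{40\Delta\log\Delta}{\delta}\Bigr\rceil\;,\qquad
k=\Bigl\lfloor\frac qs\Bigr\rfloor\;,\qquad
t=\frac{\delta s}{2\ell}\ge20\,\frac{\Delta}{\ell}\log\Delta\;.
$$
As $s\le41\Delta\log\Delta/\delta$, it is enough to achieve $\delta(H)\ge q/(2s)$. If $k=0$, then $q/(2s)<1$, and we take a spanning tree of each component of $G$. So assume that $k\ge1$, in which case $k\ge q/(2s)$. For each color $c$, fix disjoint sets $B_1(c),\dots,B_k(c)\subseteq N^+(c)$ of size $s$, called \emph{blocks}.

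\medskip
\noindent\textbf{Step 1: the coloring.} We find $\chi:V(G)\to V(J)$ such that every vertex $v$ has
\begin{enumerate}
\item[(a)] at least $t$ neighbors with color in $B$, for every block $B$, and
\item[(b)] at most $t$ neighbors of each color.
\end{enumerate}
Choose the colors independently and uniformly, and let $A_v$ be the event that (a) or (b) fails at $v$. Each count in (a) is binomial with mean at least $\delta s/\ell=2t$. Each count in (b) is binomial with mean at most $\Delta/\ell\le t/20$. Since $k<\ell$, there are at most $\ell k+\ell\le\Delta^2$ counts at $v$. By Lemma~\ref{lem:chernoff},
$$
\Pr(A_v)\le\Delta^2e^{-t/4}\le\Delta^{-3}\;.
$$
The event $A_v$ is determined by the colors on $N(v)$, and fewer than $\Delta^2$ other vertices have a neighbor in $N(v)$. As $e\Delta^{-3}\Delta^2\le1$, Lemma~\ref{lem:lll} gives the required coloring.

\medskip
\noindent\textbf{Step 2: the matching.} Consider a bipartite graph between the \emph{requests} $(v,i)\in V(G)\times[k]$ and the \emph{slots} $(u,c)\in V(G)\times V(J)$. We join $(v,i)$ to $(u,c)$ when
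$$
uv\in E(G)\;,\qquad\chi(v)=c\;,\qquad\chi(u)\in B_i(c)\;.
$$
By (a), every request has degree at least $t$. Every slot $(u,c)$ has degree at most $t$, because (b) leaves at most $t$ choices for $v$, and $\chi(u)$ lies in $B_i(c)$ for at most one $i$. Thus any set $R$ of requests sends out at least $t|R|$ edges, and these reach at least $|R|$ slots. By Lemma~\ref{lem:hall}, some matching covers all requests.

Let $v$ pick $u$ whenever one of its requests is matched to $(u,\chi(v))$. Then $v$ picks $k$ neighbors, one with color in each of $B_1(\chi(v)),\dots,B_k(\chi(v))$, which gives (i). No slot is used twice, which gives (ii). Lemma~\ref{lem:pick} completes the proof.
\end{proof}

\section{Removing the logarithm}\label{sec:nolog}

For Theorem~\ref{thm:nolog} we allow a vertex with an unfavorable color to choose a new color together with its slots. Recoloring such vertices, and the symmetry argument in the claim below, are ideas of Perarnau and Reed~\cite{pr} (see also~\cite{kp}). We perform all the recolorings at once, using the following extension of Hall's theorem. Rounding a fractional assignment by this method goes back to Asadpour, Feige and Saberi~\cite{afs}.

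\begin{lemma}[Haxell~\cite{haxell}]\label{lem:haxell}
Let $\cH_v$, $v\in V$, be finitely many families of $k$-element subsets of a finite set. Suppose that for every nonempty $R\subseteq V$, any set meeting all members of $\bigcup_{v\in R}\cH_v$ has more than $(2k-1)(|R|-1)$ elements. Then one can choose a member of each $\cH_v$ so that the chosen sets are pairwise disjoint.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:nolog}]
Note that $D=2q\delta/\Delta\le\delta$ and $q\ge D/2\ge1$. Put $k=\lfloor D/4000\rfloor$, so that $k\ge D/8000\ge12\log\Delta$. By keeping only the edges of a maximum cut, we may assume that $G$ is bipartite with all degrees in $[\delta/2,\Delta]$. Let $J$ be a union of disjoint copies of the graph in Observation~\ref{obs:template}, of total order $\ell\in[6\Delta,7\Delta]$. Its out-degrees are at least $\lfloor q\rfloor\ge q/2$.

Fix an ordering of $V(G)$. Given $\chi:V(G)\to V(J)$, define
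$$
S(v,c)=\{u\in N(v):\text{ no neighbor of $u$ that precedes $v$ has color $c$}\}\;.
$$
Call $c$ \emph{free} for $v$ if $|S(v,c)|\ge d(v)/2$, and call $v$ \emph{settled} if $\chi(v)$ is free for $v$. Each $u\in N(v)$ is missing from $S(v,c)$ for at most $\Delta$ colors $c$. Hence all but at most $2\Delta$ colors are free for $v$.

\begin{claim}
There is a coloring such that, whenever $c$ is free for $v$, the set $S(v,c)$ contains $4k$ settled vertices with distinct colors in $N^+(c)$.
\end{claim}

To see this, choose the colors independently and uniformly. Fix $v$ and $c$, and condition on the colors on the side of $v$. They determine $S=S(v,c)$. Suppose that $c$ is free for $v$, so that $|S|\ge\delta/4$, and let $T$ be the set of colors of the settled vertices of $S$.

Reveal the colors on the other side in order. When $u\in S$ is reached, its free colors are already determined, and at most $3\Delta\le\ell/2$ colors are either not free for $u$ or already used on $S$. So $|T|$ stochastically dominates $\mathrm{Bin}(|S|,1/2)$, and $\Pr(|T|\le\delta/16)\le e^{-\delta/64}\le e^{-k}$. Permuting the names of the colors on this side changes neither $S$ nor which of its vertices are settled. Therefore, given its size, $T$ is a uniformly random subset of $V(J)$. If this size exceeds $\delta/16$, then $|T\cap N^+(c)|$ is hypergeometric with mean at least
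$$
\frac{\delta}{16}\cdot\frac{q/2}{7\Delta}=\frac{D}{448}\ge8k\;,
$$
so it is less than $4k$ with probability at most $e^{-k}$.

Summing over $c$, the assertion fails at $v$ with probability at most $2\ell e^{-k}\le14\Delta^{-11}$. This event is determined by the colors within distance $3$ of $v$, and at most $\Delta^7$ vertices, including $v$, lie within distance $6$ of $v$. Since $14e\Delta^{-4}\le1$, Lemma~\ref{lem:lll} proves the claim.

\medskip
Fix such a coloring. Let $L(v)=\{\chi(v)\}$ if $v$ is settled. Otherwise let $L(v)$ be the set of all colors free for $v$, so that $|L(v)|\ge4\Delta$. Let $\cH_v$ consist of the sets of slots $U\times\{c\}$, where $c\in L(v)$ and $U\subseteq S(v,c)$ is a set of $k$ settled vertices with distinct colors in $N^+(c)$.

Suppose that a set $Z$ of slots meets all members of $\bigcup_{v\in R}\cH_v$. By the claim, $Z$ contains more than $3k$ slots of $S(v,c)\times\{c\}$ for all $v\in R$ and $c\in L(v)$. Thus
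$$
3k|R|\le\sum_{v\in R}\frac1{|L(v)|}\sum_{c\in L(v)}\bigl|Z\cap(S(v,c)\times\{c\})\bigr|\le\frac54\,|Z|\;.
$$
For the last inequality, observe that a slot $(u,c)$ is counted by at most one settled vertex, which must be the first neighbor of $u$ of color $c$. It is also counted by at most $\Delta$ unsettled vertices, each with weight at most $1/(4\Delta)$.

Hence $|Z|\ge2k|R|$, and Lemma~\ref{lem:haxell} gives pairwise disjoint sets $U_v\times\{c_v\}\in\cH_v$. Give each $v$ the color $c_v$. All picked vertices are settled and so keep their colors. Conditions (i) and (ii) therefore hold, and Lemma~\ref{lem:pick} applies.
\end{proof}

\section{Remarks and open problems}\label{sec:conc}

\begin{enumerate}
\item The proofs of Theorems~\ref{thm:deg} and~\ref{thm:nolog} apply to any family $\F$ of connected graphs, none of them a tree, with the following property: a graph that has a locally injective homomorphism to an $\F$--free graph is itself $\F$--free. This is essentially the closedness condition of~\cite{pr}. It holds for $\F=\{K_{a,b}\}$ with $a,b\ge2$.

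\item The conjecture in~\cite[Section 5]{fkp} predicts that $h(\delta,\Delta,\F_r)=\Omega(D)$. Theorem~\ref{thm:nolog} gives this when $D\ge10^5\log\Delta$, and a spanning forest gives it when $D$ is bounded. Our arguments do not reach the range in between.

\item It is also conjectured in~\cite{fkp} that the logarithm in Theorem~\ref{thm:edges} can be removed. We do not know whether this is so for every $r$.
\end{enumerate}

\end{document}
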